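\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Ehr}{Ehr}
\DeclareMathOperator{\Vol}{Vol}

\title[Log-concavity and reflexive simplices]{Brenti's log-concavity conjecture fails for reflexive simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We introduce a family of reflexive simplices indexed by compositions. Each has a regular unimodular triangulation, and hence the integer decomposition property. We compute their $h^*$-polynomials and find one, in dimension $16$, that is not log-concave. Brenti's conjecture on the $h$-vectors of standard graded Gorenstein domains is therefore false even for Ehrhart rings of reflexive simplices. We obtain counterexamples in every dimension $d\ge16$.

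We then show that \emph{every} finite pattern of log-concavity and log-convexity occurs, with arbitrarily large margins, among consecutive $h^*$-coefficients of such a simplex. The same is true for the values of the Ehrhart polynomial.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The $h^*$-polynomial of a lattice polytope appears in several parts of mathematics. In combinatorics it generalises the Eulerian polynomial, in commutative algebra it is the numerator of a Hilbert series, and in geometry it records Betti numbers. Much work has gone into deciding when its coefficients are unimodal or log-concave.

These questions go back to the surveys of Stanley \cite{Sta89} and Brenti \cite{Bre94}. Brenti conjectured that the $h$-vector of a standard graded Gorenstein domain is log-concave. The Ehrhart ring of a reflexive polytope with the integer decomposition property (IDP) is such a domain. For these rings unimodality was proved under triangulation hypotheses by Athanasiadis \cite{Ath05} and by Bruns and R\"omer \cite{BR07}, and in general by Adiprasito, Papadakis, Petrotou and Steinmeyer \cite{APPS}. Without the IDP it fails, even for simplices \cite{MP05,Pay08}.

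Log-concavity for IDP polytopes was raised again by Ferroni and Higashitani \cite{FH}, who also conjectured it for the values of the Ehrhart polynomial. Hofscheier, Kurylenko and Nill \cite{HKN} found IDP polytopes whose $h^*$-vectors are not log-concave. Ferroni \cite{Fer26} used Cayley sums of boxes to disprove both Brenti's conjecture and the conjecture of \cite{FH} for general polytopes.\footnote{The preprints \cite{HKN,Fer26} are described from memory. No proof below depends on them.}

Reflexive IDP simplices are a standard test class for these questions \cite{BD16,BDS18}, and several large families of simplices even have real-rooted $h^*$-polynomials \cite{SV15,Sol19}. We know of no earlier IDP simplex, reflexive or not, whose $h^*$-vector fails to be log-concave. In this paper we settle the simplex case of both conjectures in the negative. The simplex
\[
\Bigl\{(z,y)\in\RR^4\times\RR^{3\times4}:\ y_{ij}\ge0,\ \ \sum_{j=1}^4y_{ij}\le5\ell_i\ \ (i\le3),\ \ \ell_4\ge0,\ \ \ell_5\ge0\Bigr\},
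\]
where $\ell_i=1-(z_1+\dots+z_4)+5z_i$ and $z_5=0$, is reflexive and has a regular unimodular triangulation. Its $h^*$-vector begins
\[
1,\quad 2\,071\,614,\quad 4\,874\,003\,555,\quad 14\,510\,021\,473\,960,
\]
so that $(h_2^*)^2<h_1^*h_3^*$ (Theorem~\ref{thm:16}). Moreover, any finite pattern of successes and failures of log-concavity can be prescribed (Theorem~\ref{thm:patterns}).

As in the Cayley sums of \cite{Fer26}, we place large fibres over a small base. To obtain a simplex we take the fibre over each vertex to be a simplex, and we put these fibres in independent directions. Over a unimodular base this gives only a join. Our base has one interior lattice point, whose fibre is a product of simplices. Log-concavity fails because this fibre competes with the fibres over the vertices.

Section~\ref{sec:background} collects the definitions and known results that we use. Section~\ref{sec:family} introduces the simplices $S_\alpha$ and computes their $h^*$-polynomials, and Section~\ref{sec:16} gives the example above. In Section~\ref{sec:sums} we use the free sum of Braun and Davis \cite{BD16} to reach all higher dimensions. Section~\ref{sec:patterns} treats arbitrary patterns and closes with the questions that we leave open.

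\section{Background}\label{sec:background}

General references are \cite{BeR} for Ehrhart theory and \cite{HPPS} for triangulations.

Let $P\subset\RR^d$ be a $d$-dimensional polytope with vertices in $\ZZ^d$. Its \emph{Ehrhart polynomial} is $E_P(m)=|mP\cap\ZZ^d|$. Its \emph{$h^*$-polynomial} $h^*_P(t)=\sum_ih_i^*t^i$ is defined by
\begin{equation}\label{eq:ehr}
\Ehr_P(t):=\sum_{m\ge0}E_P(m)t^m=\frac{h_P^*(t)}{(1-t)^{d+1}}.
\end{equation}
The $h_i^*$ are nonnegative integers, and their sum is the normalised volume $\Vol(P)$. A sequence $(a_i)$ is \emph{log-concave} if $a_i^2\ge a_{i-1}a_{i+1}$ for all $i$.

\begin{definition}
The polytope $P$ is \emph{IDP} if, for all $m\ge1$, every lattice point of $mP$ is a sum of $m$ lattice points of $P$. It is \emph{reflexive} if it is cut out by inequalities $f_i\ge0$, where the $f_i$ are affine functions with integer coefficients that all equal $1$ at a common lattice point.
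\end{definition}

A lattice triangulation is \emph{unimodular} if its maximal simplices have normalised volume $1$. It is \emph{regular} if it is the projection of the lower faces obtained by lifting its vertices to suitable heights. A polytope with a unimodular triangulation is IDP.

\begin{definition}
Let $\cR$ be the class of reflexive simplices of positive dimension that have a regular unimodular triangulation.
\end{definition}

The Ehrhart ring of a member of $\cR$ is a standard graded normal Gorenstein domain with $h$-vector $(h_i^*)$. Brenti's conjecture would thus strengthen the following result.

\begin{theorem}[\cite{Ath05,BR07}]\label{thm:BR}
A reflexive polytope with a regular unimodular triangulation has a symmetric and unimodal $h^*$-vector.
\end{theorem}

Our triangulations come from the \emph{chimney} construction.

\begin{lemma}[{\cite{DHZ}, \cite[Section 2.2]{HPPS}}]\label{lem:chimney}
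Let $Q$ be a lattice polytope with a regular unimodular triangulation. Let $u$ be an affine function with integer coefficients that is nonnegative and not identically zero on $Q$. Then
\[
\{(x,y):x\in Q,\ 0\le y\le u(x)\}
\]
is a lattice polytope with a regular unimodular triangulation.
\end{lemma}

Finally, a \emph{composition} is a sequence $\alpha=(\alpha_1,\dots,\alpha_n)$ of positive integers, and $|\alpha|$ is its sum. Exponents denote repeated parts.

\section{A family of reflexive simplices}\label{sec:family}

For $n\ge1$ let
\[
B_n=\conv\{e_1,\dots,e_{n-1},-e_1-\dots-e_{n-1}\}\subset\RR^{n-1}.
\]
In particular $B_1$ is a point. With the convention $z_n=0$, put
\[
\ell_i(z)=1-(z_1+\dots+z_{n-1})+nz_i\qquad(1\le i\le n).
\]
The function $\ell_i$ equals $n$ at the $i$th vertex and vanishes at the other vertices. Hence $B_n$ is cut out by $\ell_1,\dots,\ell_n\ge0$.

\begin{definition}\label{def:S}
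Let $\alpha$ be a composition with $n$ parts and $|\alpha|\ge2$. Define $S_\alpha\subset\RR^{|\alpha|-1}$ to be the set of pairs $(z,y)$, with $z\in\RR^{n-1}$ and $y=(y_{ij})_{1\le i\le n,\,1\le j<\alpha_i}$, such that
\begin{enumerate}
\item $y_{ij}\ge0$ for all $i,j$;
\item $\alpha_i\ell_i(z)-\sum_jy_{ij}\ge0$ for all $i$.
\end{enumerate}
\end{definition}

\begin{example}
We have $S_{(1^n)}=B_n$, while $S_{(k)}$ is the $k$th dilate of the standard simplex in $\RR^{k-1}$. The polytope $S_{(2,1)}$ is the triangle with vertices $(-1,0)$, $(1,0)$ and $(1,4)$.
\end{example}

\begin{proposition}\label{prop:inR}
The polytope $S_\alpha$ belongs to $\cR$ and has dimension $|\alpha|-1$.
\end{proposition}

\begin{proof}
Coning the facets of $B_n$ to the origin gives a unimodular triangulation. It is regular, as we see by giving the origin height $0$ and the vertices height $1$. Now adjoin the coordinates $y_{ij}$ one at a time, subject to
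\[
0\le y_{ij}\le\alpha_i\ell_i(z)-\sum_{j'<j}y_{ij'}.
\]
The final polytope is $S_\alpha$. By Lemma~\ref{lem:chimney} it is a lattice polytope of dimension $|\alpha|-1$ with a regular unimodular triangulation.

Since $S_\alpha$ is cut out by $|\alpha|$ inequalities, it is a simplex. At the lattice point with $z=0$ and all $y_{ij}=1$, each left-hand side in Definition~\ref{def:S} equals $1$. Hence $S_\alpha$ is reflexive.
\end{proof}

For $k\ge1$ and $\ell\ge0$ put
\[
w_k(\ell)=\binom{k\ell+k-1}{k-1}.
\]
This counts the $(k-1)$-tuples of nonnegative integers with sum at most $k\ell$.

\begin{theorem}\label{thm:formula}
If $\alpha$ has $n$ parts, then
\begin{equation}\label{eq:count}
E_{S_\alpha}(m)=\sum_{j=0}^{n-1}\ \sum_{\substack{a_1,\dots,a_n\ge0\\ j+a_1+\dots+a_n=m}}\ \prod_{i=1}^nw_{\alpha_i}(j+na_i).
\end{equation}
Consequently
\[
h^*_{S_\alpha}(t)=\sum_{j=0}^{n-1}t^j\prod_{i=1}^nH_{\alpha_i,j}(t),
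\quad\text{where}\quad
H_{k,j}(t)=(1-t)^k\sum_{a\ge0}w_k(j+na)t^a.
\]
\end{theorem}

\begin{proof}
To a lattice point $z$ of $mB_n$ attach the integers
\[
\lambda_i=m-(z_1+\dots+z_{n-1})+nz_i\qquad(1\le i\le n).
\]
They are nonnegative, congruent to one another modulo $n$, and have sum $nm$. Conversely, any $\lambda$ with these three properties comes from exactly one lattice point, namely $z_i=(\lambda_i-\lambda_n)/n$.

Write $\lambda_i=j+na_i$ with $0\le j<n$. The condition on the sum becomes $j+\sum_ia_i=m$. The lattice points of $mS_\alpha$ over $z$ are the integer solutions of $y\ge0$ and $\sum_{p}y_{ip}\le\alpha_i\lambda_i$, and there are $\prod_iw_{\alpha_i}(\lambda_i)$ of these. This proves \eqref{eq:count}. The second formula follows from \eqref{eq:ehr}, since $d+1=|\alpha|$.
\end{proof}

Note that $H_{1,j}=1$, so a part equal to $1$ affects the formula only through $n$.

\begin{example}
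For $\alpha=(2,1)$ we have $w_2(\ell)=2\ell+1$, so $H_{2,0}=1+3t$ and $H_{2,1}=3+t$. Thus $h^*_{S_\alpha}(t)=1+6t+t^2$.
\end{example}

\section{A counterexample in dimension sixteen}\label{sec:16}

The simplex displayed in Section~\ref{sec:intro} is $S_{(5,5,5,1,1)}$.

\begin{theorem}\label{thm:16}
The $16$-dimensional simplex $S=S_{(5,5,5,1,1)}\in\cR$ satisfies
\[
(h_2^*)^2<h_1^*h_3^*\qquad\text{and}\qquad E_S(2)^2<E_S(1)E_S(3).
\]
\end{theorem}

\begin{proof}
Here $n=5$ and $w_5(\ell)=\binom{5\ell+4}{4}$. Table~\ref{tab:w} lists the values that we need.

\begin{table}[htbp]
\caption{The values $w_5(j+5a)$ for $j+a\le3$}\label{tab:w}
\begin{tabular}{|c|rrrr|}
\hline
 & $a=0$ & $a=1$ & $a=2$ & $a=3$\\ \hline
$j=0$ & $1$ & $23751$ & $316251$ & $1502501$\\
$j=1$ & $126$ & $46376$ & $455126$ & \\
$j=2$ & $1001$ & $82251$ & & \\
$j=3$ & $3876$ & & & \\ \hline
\end{tabular}
\end{table}

Write $H_j=H_{5,j}$. Multiplying the generating function of each row by $(1-t)^5$ gives
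\begin{align*}
H_0&=1+23746\,t+197506\,t^2+158746\,t^3+\cdots,\\
H_1&=126+45746\,t+224506\,t^2+\cdots,\\
H_2&=1001+77246\,t+\cdots,\\
H_3&=3876+\cdots.
\end{align*}
By Theorem~\ref{thm:formula} we have $h_S^*(t)=\sum_{j=0}^4t^jH_j^3$. Therefore
\begin{align*}
h_1^*&=3\cdot23746+126^3\\
&=2\,071\,614,\\[3pt]
h_2^*&=3\cdot23746^2+3\cdot197506+3\cdot126^2\cdot45746+1001^3\\
&=4\,874\,003\,555,\\[3pt]
h_3^*&=23746^3+6\cdot23746\cdot197506+3\cdot158746\\
&\qquad+3\cdot126\cdot45746^2+3\cdot126^2\cdot224506\\
&\qquad+3\cdot1001^2\cdot77246+3876^3\\
&=14\,510\,021\,473\,960.
\end{align*}
In particular
\begin{equation}\label{eq:margin}
h_1^*h_3^*>(2\cdot10^6)(1.4\cdot10^{13})>(5\cdot10^9)^2.
\end{equation}
This proves the first inequality.

By \eqref{eq:ehr} we have $E_S(1)\ge h_1^*$ and $E_S(3)\ge h_3^*$, while
\[
E_S(2)=h_2^*+17h_1^*+153<5\cdot10^9.
\]
The second inequality now follows from \eqref{eq:margin}.
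\end{proof}

\begin{remark}
The failure occurs at the first possible index. The $h^*$-vector of an IDP polytope is the Hilbert function of a standard graded algebra, so $h_0^*h_2^*\le(h_1^*)^2$ always holds.
\end{remark}

\section{Free sums and higher dimensions}\label{sec:sums}

We next need a way to multiply $h^*$-polynomials without leaving $\cR$. The construction below is due to Braun and Davis \cite{BD16}, and its product formula goes back to Braun \cite{Bra06}. We include a proof in order to keep track of the triangulation.

\begin{definition}
Let $P\subset\RR^d$ and $Q\subset\RR^e$ belong to $\cR$. Translate them so that the origin is the interior lattice point of $P$ and a vertex of $Q$. Put
\[
P\oplus Q=\conv\bigl((P\times\{0\})\cup(\{0\}\times Q)\bigr)\subset\RR^{d+e}.
\]
\end{definition}

The choice of the vertex will not matter.

\begin{lemma}\label{lem:sum}
We have $P\oplus Q\in\cR$ and $h^*_{P\oplus Q}=h^*_Ph^*_Q$.
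\end{lemma}

\begin{proof}
Write $P=\{x:a_i(x)\le1\text{ for }0\le i\le d\}$, where the $a_i$ are integral linear forms, and put $\|x\|=\max_ia_i(x)$. Similarly write
\[
Q=\{y:b_1(y),\dots,b_e(y)\ge0,\ \ c-b_0(y)\ge0\},
\]
where the $b_j$ are integral linear forms, $c$ is a positive integer, and all $e+1$ left-hand sides equal $1$ at a lattice point $q$.

A point $(x,y)$ lies in $m(P\oplus Q)$ exactly when $\|x\|\le m$ and $y\in(m-\|x\|)Q$. Hence $P\oplus Q$ is cut out by the $d+e+1$ inequalities
\[
b_j(y)\ge0\quad(1\le j\le e),\qquad c-ca_i(x)-b_0(y)\ge0\quad(0\le i\le d).
\]
Each left-hand side equals $1$ at $(0,q)$, so $P\oplus Q$ is a reflexive simplex.

For $x\in\ZZ^d$ the number $\|x\|$ is a nonnegative integer, and $\sum_xt^{\|x\|}=(1-t)\Ehr_P(t)$. Thus $\Ehr_{P\oplus Q}=(1-t)\Ehr_P\Ehr_Q$, which gives the product formula.

It remains to triangulate. Let heights $\omega_P$ and $\omega_Q$ induce regular unimodular triangulations of $P$ and $Q$. Let $\sigma$ be a $(d-1)$-simplex of the first that lies in a facet $a_i=1$, and let $\tau$ be an $e$-simplex of the second. The vertices of $\sigma$ form a basis of $\ZZ^d$. Therefore
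\[
\sigma*\tau:=\conv\bigl((\sigma\times\{0\})\cup(\{0\}\times\tau)\bigr)
\]
is unimodular. There are $\Vol(P)\Vol(Q)=\Vol(P\oplus Q)$ such simplices.

Choose a large constant $C$. Lift $(p,0)$ to height $C+\omega_P(p)$ for each boundary lattice point $p$ of $P$, and lift $(0,v)$ to height $\omega_Q(v)$ for each lattice point $v$ of $Q$. Let $L$ be the linear function that interpolates $\omega_P$ on $\sigma$, and let $A$ be the affine function that interpolates $\omega_Q$ on $\tau$. Then
\[
A(y)+(C-A(0))\,a_i(x)+L(x)
\]
interpolates the new heights on $\sigma*\tau$.

This function lies strictly below every other lifted point. For the points $(0,v)$, and for the points $(p,0)$ with $a_i(p)=1$, this follows from the regularity of the two given triangulations. The remaining points $(p,0)$ have $a_i(p)\le0$, so it holds for them when $C$ is large. Hence each $\sigma*\tau$ is a cell of the induced regular subdivision, and by the volume count there are no other maximal cells.
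\end{proof}

\begin{theorem}\label{thm:alld}
For every $d\ge16$ there is a $d$-dimensional simplex in $\cR$ with $(h_2^*)^2<h_1^*h_3^*$.
\end{theorem}

\begin{proof}
Let $S$ be the simplex of Theorem~\ref{thm:16}. For $d>16$ take $S\oplus B_{d-15}$. By Theorem~\ref{thm:formula} and Lemma~\ref{lem:sum}, its $h^*$-polynomial is
\[
h_S^*(t)\,(1+t+\dots+t^{d-16}).
\]
The coefficients of $t$ and $t^3$ are at least those of $h_S^*$. The coefficient of $t^2$ is at most $4\,874\,003\,555+2\,071\,614+1<5\cdot10^9$. Now apply \eqref{eq:margin}.
\end{proof}

\section{Arbitrary patterns of log-concavity}\label{sec:patterns}

The aim of this section is the following theorem.

\begin{theorem}\label{thm:patterns}
Let $\varepsilon_1,\dots,\varepsilon_K\in\{1,-1\}$ and let $C>1$. There are a simplex $P\in\cR$ and an index $m$ such that $h_m^*,\dots,h_{m+K+1}^*$ are positive and
\[
\left(\frac{h^*_{m+q-1}\,h^*_{m+q+1}}{(h^*_{m+q})^2}\right)^{\varepsilon_q}>C\qquad(1\le q\le K).
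\]
We may also require the same inequalities with $E_P(i)$ in place of $h_i^*$.
\end{theorem}

We prepare for the proof with two lemmas. The first reduces the comparison of coefficients to an optimisation problem. Put
\[
g(x)=(x+1)\log(x+1)-x\log x,\qquad g(0)=0.
\]
Since $g'(x)=\log(1+1/x)$, the function $g$ is strictly increasing and concave, and $g'(x)\le1/x$. We also have
\[
\gamma:=g(1)=\log4,\qquad g(2)-g(1)=\log\tfrac{27}{16},\qquad g(n)=\log n+O(1).
\]

\begin{definition}\label{def:phi}
For integers $1\le r\le n$ and $m\ge0$, let
\[
\varphi_{r,n}(m)=\max\ \sum_{i=1}^rg(j+na_i),
\]
where the maximum is over nonnegative integers with $j+a_1+\dots+a_r=m$.
\end{definition}

Note that $\varphi_{r,n}$ is strictly increasing and that $\varphi_{1,1}=g$.

\begin{lemma}\label{lem:growth}
Fix $r,n,m$ and a real number $\kappa>0$. Let $\alpha=(k^r,1^{n-r})$ with $k=\lceil\kappa N\rceil$. Then
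\[
\lim_{N\to\infty}\frac1N\log h_m^*(S_\alpha)=\kappa\,\varphi_{r,n}(m).
\]
\end{lemma}

\begin{proof}
By Stirling's formula, $k^{-1}\log w_k(\ell)\to g(\ell)$ for each fixed $\ell$. The sum \eqref{eq:count} is indexed by the vectors $\lambda$ in the proof of Theorem~\ref{thm:formula}, and this finite set does not depend on $N$. Hence
\[
\frac1N\log E_{S_\alpha}(m)\longrightarrow\kappa\max_\lambda\sum_{i=1}^rg(\lambda_i).
\]
At a maximum we have $a_i=0$ for $i>r$, since otherwise we could transfer $a_i$ to $a_1$. Conversely, each choice in Definition~\ref{def:phi}, completed by $\lambda_i=j$ for $i>r$, gives an admissible $\lambda$, even when $j\ge n$. The limit is therefore $\kappa\varphi_{r,n}(m)$.

Finally,
\[
h_m^*(S_\alpha)=\sum_{i=0}^m(-1)^i\binom{|\alpha|}{i}E_{S_\alpha}(m-i).
\]
Since $|\alpha|=O(N)$ and $\varphi_{r,n}$ is strictly increasing, the term with $i=0$ dominates the others exponentially.
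\end{proof}

The next example shows the competition on which the second lemma rests.

\begin{example}
Let $r=3$ and $n=8$. We have $e^{g(8)}\approx23.09$, $e^{g(9)}\approx25.81$ and $e^{g(16)}<45$. For $m=1$ the best choice is $j=1$, which is the interior point of the base. For $m=2$ it is best to take $j=0$ and use two different vertices. Thus
\[
\varphi_{3,8}(1)=\log64,\qquad\varphi_{3,8}(2)=2g(8),\qquad\varphi_{3,8}(3)\ge3g(8).
\]
By Lemma~\ref{lem:growth}, the simplex $S_{(k^3,1^5)}$ has $h_1^*h_3^*/(h_2^*)^2>2^k$ for all large $k$.
\end{example}

We now tune the parameters so that $\kappa\varphi_{r,n}$ rises above a straight line at exactly one point, and by a prescribed amount.

\begin{lemma}\label{lem:spike}
Fix $K$. For all sufficiently large integers $R$ the following holds, with $n=2^R$ and $\Lambda=g(n+1)-g(1)$. Given an integer $r$ with $R\le r\le R+K+1$ and a real number $0<\beta<\frac12$, there are $\kappa>0$ and $c\in\RR$ such that
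\[
\psi(m)=\kappa\,\varphi_{r,n}(m)-\Lambda m-c
\]
satisfies
\begin{enumerate}
\item $\psi(0)<-1$ and $\psi(1)=0$;
\item $\psi(r)=\beta$;
\item $\psi(m)\le0$ for every $m\ne r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set
\[
\kappa=\frac{(r-1)\Lambda+\beta}{r\,(g(n)-\gamma)},\qquad c=\kappa r\gamma-\Lambda,\qquad\eta=\kappa g(n)-\Lambda.
\]
These definitions give $r\eta=c+\beta$.

We have $g(n)-\gamma=\Lambda-\delta$, where $0<\delta\le1/n$. As $R\to\infty$, uniformly in $r$ and $\beta$,
\[
\Lambda/r\to\log2,\qquad\kappa\to1,\qquad c/r\to\log2,\qquad\eta\to\log2.
\]
Also $\kappa\le1$ as soon as $\beta+r\delta\le\Lambda$. Since $\log\frac{27}{16}<\log2$, we may therefore assume that
\begin{equation}\label{eq:large}
\kappa\le1,\quad c>1,\quad\tfrac12<\eta<1,\quad\Lambda>2,\quad r\,(g(2)-g(1))\le\Lambda.
\end{equation}

By Definition~\ref{def:phi}, $\psi(m)+c$ is the maximum of
\[
V=\kappa\sum_{i=1}^rg(j+na_i)-\Lambda m
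\]
over all choices with $j+\sum_ia_i=m$. There are two cases.

\emph{Case 1: $j\ge1$.} By concavity, $g(j+na)-g(j)\le a\Lambda$. By concavity and \eqref{eq:large}, $r(g(j)-\gamma)\le(j-1)\Lambda$. Adding these inequalities gives
\[
\sum_{i=1}^rg(j+na_i)\le r\gamma+(m-1)\Lambda.
\]
As $\kappa\le1$, it follows that $V\le c$. Equality holds when $j=1$ and all $a_i=0$, and then $m=1$.

\emph{Case 2: $j=0$.} Now $V=\sum_i\bigl(\kappa g(na_i)-\Lambda a_i\bigr)$. The $i$th summand is $0$ if $a_i=0$, and it is $\eta$ if $a_i=1$. If $a_i\ge2$, then $g(na_i)-g(n)\le a_i-1$, so the summand is at most
\[
\eta-(a_i-1)(\Lambda-1)<0.
\]
Thus if every $a_i$ equals $1$, we have $m=r$ and $V=r\eta=c+\beta$. For any other choice,
\[
V\le(r-1)\eta=c+\beta-\eta<c.
\]

Together the two cases give $\psi(1)=0$, as well as (2) and (3). Finally, $\psi(0)=-c<-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:patterns}]
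Choose $0<\beta_0<\beta_1<\dots<\beta_{K+1}<\frac12$ such that
\begin{equation}\label{eq:beta}
\varepsilon_q(\beta_{q-1}-2\beta_q+\beta_{q+1})>0\qquad(1\le q\le K).
\end{equation}
For instance, take $\beta_0=\theta$ and $\beta_{q+1}-\beta_q=\theta(K+1+\varepsilon_1+\dots+\varepsilon_q)$ for a small $\theta>0$.

Fix $R>2K+2$ large enough for Lemma~\ref{lem:spike}. For $0\le q\le K+1$, apply that lemma with $r_q=R+q$ and $\beta_q$, to obtain $\kappa_q$, $c_q$ and $\psi_q$. For large $N$, let $P_N$ be a free sum, taken in any order, of the following simplices:
\begin{itemize}
\item for each $q$, the simplex $S_{(k^{r_q},1^{n-r_q})}$ with $k=\lceil\kappa_qN\rceil$;
\item $2R$ copies of the simplex $S_{(k)}$ with $k=\lceil\Lambda N/\gamma\rceil$.
\end{itemize}
By Lemma~\ref{lem:sum}, $P_N$ lies in $\cR$, and its $h^*$-polynomial is the product of those of the summands. All coefficients are nonnegative, so by Lemma~\ref{lem:growth} the quantity $N^{-1}\log h_i^*(P_N)$ converges to
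\[
M(i)=\max\Bigl\{\sum_{p=0}^{K+1}\kappa_p\varphi_{r_p,n}(x_p)+\frac{\Lambda}{\gamma}\sum_{s=1}^{2R}g(u_s)\Bigr\}.
\]
Here the maximum is over nonnegative integers with $\sum_px_p+\sum_su_s=i$.

By concavity $g(u)\le\gamma u$ for integers $u\ge0$, with equality for $u=0,1$. When $i<2R$ we can always take every $u_s$ to be $0$ or $1$. Hence
\begin{equation}\label{eq:M}
M(i)=\Lambda i+\sum_pc_p+\max\Bigl\{\sum_p\psi_p(x_p):\ \sum_px_p\le i\Bigr\}\qquad(i<2R).
\end{equation}

Put $m=R+K+1$ and let $i=m+q$ with $0\le q\le K+1$, so that $i<2R$. We claim that the maximum in \eqref{eq:M} is $\beta_q$. This value is attained by taking $x_q=r_q$ and all other $x_p=1$.

Conversely, suppose that $\sum_p\psi_p(x_p)>0$. By Lemma~\ref{lem:spike}(3), $x_p=r_p$ for some $p$. This $p$ is unique because $i<2R$, so the sum is at most $\beta_p$. By Lemma~\ref{lem:spike}(1), none of the other $K+1$ variables is zero. Thus $r_p+K+1\le i$, which means that $p\le q$. Hence $\beta_p\le\beta_q$, and the claim follows.

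Taking second differences in \eqref{eq:M}, we obtain for $1\le q\le K$
\[
\lim_{N\to\infty}\frac1N\log\frac{h^*_{m+q-1}(P_N)\,h^*_{m+q+1}(P_N)}{h^*_{m+q}(P_N)^2}
=\beta_{q-1}-2\beta_q+\beta_{q+1}.
\]
By \eqref{eq:beta}, the required inequalities hold for all large $N$.

For the last statement, note that $d=\dim P_N=O(N)$ and
\[
E_{P_N}(i)=\sum_{j=0}^i\binom{d+i-j}{i-j}h_j^*(P_N).
\]
Since $M$ is increasing, $N^{-1}\log E_{P_N}(i)$ also converges to $M(i)$. The same argument therefore applies to the values $E_{P_N}(i)$.
\end{proof}

\begin{remark}\label{rem:open}
Two questions are not answered here. First, we do not claim that $16$ is the smallest dimension of a counterexample in $\cR$. Second, we do not decide whether every IDP simplex has a unimodal $h^*$-vector. By Theorem~\ref{thm:BR} all of our simplices do, so a counterexample would have to lie outside $\cR$.
\end{remark}

Table~\ref{tab:summary} compares our results with what was known for this class.

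\begin{table}[htbp]
\caption{Reflexive simplices with a regular unimodular triangulation}\label{tab:summary}
\begin{tabular}{|l|l|l|}
\hline
Property & Status & Reference\\ \hline\hline
$h^*$ symmetric and unimodal & always holds & \cite{Ath05,BR07}\\ \hline
$h^*$ log-concave & can fail for each $d\ge16$ & Theorem~\ref{thm:alld}\\ \hline
Ehrhart values log-concave & can fail for $d=16$ & Theorem~\ref{thm:16}\\ \hline
Consecutive log-concavity patterns & all occur & Theorem~\ref{thm:patterns}\\ \hline
\end{tabular}
\end{table}

\begin{thebibliography}{99}

\bibitem{APPS} K. Adiprasito, S. Papadakis, V. Petrotou and J. Steinmeyer, \emph{Beyond positivity in Ehrhart theory}, preprint, 2022.

\bibitem{Ath05} C. A. Athanasiadis, \emph{Ehrhart polynomials, simplicial polytopes, magic squares and a conjecture of Stanley}, J. Reine Angew. Math. 583 (2005), 163--174.

\bibitem{BeR} M. Beck and S. Robins, \emph{Computing the Continuous Discretely}, second edition, Springer, 2015.

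\bibitem{Bra06} B. Braun, \emph{An Ehrhart series formula for reflexive polytopes}, Electron. J. Combin. 13 (2006), Note 15.

\bibitem{BD16} B. Braun and R. Davis, \emph{Ehrhart series, unimodality, and integrally closed reflexive polytopes}, Ann. Comb. 20 (2016), 705--717.

\bibitem{BDS18} B. Braun, R. Davis and L. Solus, \emph{Detecting the integer decomposition property and Ehrhart unimodality in reflexive simplices}, Adv. in Appl. Math. 100 (2018), 122--142.

\bibitem{Bre94} F. Brenti, \emph{Log-concave and unimodal sequences in algebra, combinatorics, and geometry: an update}, Contemp. Math. 178 (1994), 71--89.

\bibitem{BR07} W. Bruns and T. R\"omer, \emph{$h$-vectors of Gorenstein polytopes}, J. Combin. Theory Ser. A 114 (2007), 65--76.

\bibitem{DHZ} D. I. Dais, C. Haase and G. M. Ziegler, \emph{All toric local complete intersection singularities admit projective crepant resolutions}, Tohoku Math. J. 53 (2001), 95--107.

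\bibitem{Fer26} L. Ferroni, \emph{Unimodality shenanigans in Ehrhart theory}, preprint, 2026.

\bibitem{FH} L. Ferroni and A. Higashitani, \emph{Examples and counterexamples in Ehrhart theory}, EMS Surv. Math. Sci., published online, 2024.

\bibitem{HPPS} C. Haase, A. Paffenholz, L. C. Piechnik and F. Santos, \emph{Existence of unimodular triangulations---positive results}, Mem. Amer. Math. Soc. 270 (2021), no.~1321.

\bibitem{HKN} J. Hofscheier, V. Kurylenko and B. Nill, \emph{Examples of IDP lattice polytopes with non-log-concave $h^*$-vector}, preprint, 2025.

\bibitem{MP05} M. Musta\c{t}\u{a} and S. Payne, \emph{Ehrhart polynomials and stringy Betti numbers}, Math. Ann. 333 (2005), 787--795.

\bibitem{Pay08} S. Payne, \emph{Ehrhart series and lattice triangulations}, Discrete Comput. Geom. 40 (2008), 365--376.

\bibitem{SV15} C. D. Savage and M. Visontai, \emph{The $\mathbf{s}$-Eulerian polynomials have only real roots}, Trans. Amer. Math. Soc. 367 (2015), 1441--1466.

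\bibitem{Sol19} L. Solus, \emph{Simplices for numeral systems}, Trans. Amer. Math. Soc. 371 (2019), 2089--2107.

\bibitem{Sta89} R. P. Stanley, \emph{Log-concave and unimodal sequences in algebra, combinatorics, and geometry}, Ann. New York Acad. Sci. 576 (1989), 500--535.

\end{thebibliography}
\end{document}
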